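\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\cf}{{\em cf.\ }}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lten}{\otimes^{\mathbf{L}}}
\DeclareMathOperator{\Tria}{Tria}
\DeclareMathOperator{\Susp}{Susp}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mod}{Mod}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\cq}{\mathcal{Q}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\ct}{\mathcal{T}}
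\newcommand{\cu}{\mathcal{U}}
\newcommand{\cw}{\mathcal{W}}
\newcommand{\cx}{\mathcal{X}}
\newcommand{\cy}{\mathcal{Y}}
\newcommand{\cz}{\mathcal{Z}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gi}{\mathfrak{I}}

\begin{document}
\title{Lifting and bounding recollement data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every recollement of the right bounded derived category $\cd^-\ca$ of a dg category lifts uniquely to the unbounded level, with no assumption on its outer terms. One outer term is always a right bounded derived category, and we determine when the other one is. This strengthens a theorem of Nicol\'as and Saor\'in. For a homological epimorphism of algebras $A\ra B$ whose kernel in $\cd A$ is generated by a perfect complex $P$, we show that this kernel is weakly approximable, whatever the self-extensions of $P$. Finite projective dimension of $B_A$ is then the only condition needed to obtain a recollement of right bounded derived categories. A counterexample shows that an abstract equivalence of the quotient with $\cd B$ would not suffice.
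\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivations}

Extending work of S.~K\"onig \cite{Ko}, P.~Nicol\'as and M.~Saor\'in characterized in \cite[Theorem 1]{NS} the recollements of a right bounded derived category $\cd^-\ca$ whose outer terms are right bounded derived categories of dg categories. Their criterion asks for two sets of objects, orthogonal and jointly generating. Each set must satisfy a compactness condition, two boundedness conditions and a condition of `exhaustive generation'. They verify the last one for objects without self-extensions of positive degree.

The later results known to us also make assumptions on the outer terms or on the ambient category. Recollements are lifted in \cite{AKL,AKLY} when the three terms are derived categories of rings, in \cite{SZ} when the three terms sit in compactly generated categories and the functors satisfy compactness conditions, and in \cite{Bo} for coherent sheaves on proper schemes. The localization sequences of right bounded objects in \cite{SZZ} require the three terms to be \emph{weakly approximable} in the sense of A.~Neeman \cite{Ne2}. This property can be glued from the outer terms to the middle one \cite{BNP,La}. In the other direction, the subcategory generated by a compact object $P$ is known to have it when $P$ has no self-extensions of degree $>1$ \cite{BV}, when $P$ is a perfect complex on a quasi-compact quasi-separated scheme \cite[Theorem 3.2]{Ne3}, and when the middle term has it and the projection onto the subcategory preserves compactness \cite[Proposition 4.7]{ZZF}.

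Our purpose is to start from an arbitrary recollement of $\cd^-\ca$, and to decide which properties of the outer terms are automatic.

\subsection{Outline of the paper}

Section \ref{s:prel} collects conventions and standard tools. In section \ref{s:lift} we prove that \emph{every} TTF triple on $\cd^-\ca$ lifts uniquely to $\cd\ca$ (Theorem \ref{t:lift}). For compact generators, this removes the hypotheses of superperfectness and exhaustive generation from \cite[Proposition 2]{NS}. The theorem also applies to the bounded and left bounded derived categories of any algebra. Its proof adapts H.~Krause's description of smashing subcategories by ideals of morphisms \cite{Kr1,Kr2}. Section \ref{s:restr} recalls when a TTF triple restricts, and describes the restriction.

The main results are in section \ref{s:rec}. Theorem \ref{t:main} is our strengthening of \cite[Theorem 1]{NS}. It parametrizes all the recollements of $\cd^-\ca$, shows that one outer term is always of the form $\cd^-\cb$, and shows that the other is of the form $\cd^-\cc$ exactly when it comes from a thick subcategory of compact objects of \emph{finite height}. We then prove that this condition often holds for free. Theorem \ref{t:wa} says that if a localization of a non-positive dg algebra at a compact object $P$ is again non-positive, then its kernel is weakly approximable and has the expected right bounded objects. Nothing is assumed about the self-extensions of $P$. Theorem \ref{t:epi} treats a homological epimorphism of algebras $A\ra B$ with $B_A$ of finite projective dimension. The remaining outer term is $\cd^-C$ for a dg algebra $C$ if and only if the kernel is generated by perfect complexes and the epimorphism is finitely presented.

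Section \ref{s:counter} gives two counterexamples. The first is a recollement of $\cd A$, for an ordinary algebra $A$, in which the quotient is the derived category of a three-dimensional algebra and the kernel is generated by a perfect complex, but the kernel is not weakly approximable. It shows that Theorem \ref{t:wa} fails as soon as the localization may have cohomology in degree $1$. The second shows that finite height cannot be omitted from Theorem \ref{t:main}.

\section{Conventions and preliminary results}\label{s:prel}

\subsection{Notation}

Categories are linear over a commutative ring $k$, subcategories are strictly full, dg categories are small and modules are right modules. The letter $\cd$ denotes a compactly generated triangulated category, and $\cd^c$ its subcategory of compact objects, which we replace by a skeleton when a set is needed. For a class $\cq$ of objects we write:
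\begin{enumerate}[1)]
\item $\cq^\bot$ for the class of objects $M$ with $\cd(Q,M)=0$ for all $Q\in\cq$;
\item $\thick(\cq)$ for the smallest thick subcategory containing $\cq$;
\item $\langle\cq\rangle$ for the closure of $\cq$ under coproducts, extensions and direct summands;
\item $\Susp(\cq):=\langle\bigcup_{i\geq0}\cq[i]\rangle$ and $\Tria(\cq):=\langle\bigcup_{i\in\Z}\cq[i]\rangle$;
\item $\Tria^-(\cq):=\bigcup_{n\in\Z}\Susp(\cq)[n]$, which is a thick subcategory.
\end{enumerate}
For an object $P$ we put $\langle P\rangle^{[a,b]}:=\langle\{P[-i]\mid a\leq i\leq b\}\rangle$, allowing $a=-\infty$ and $b=\infty$. Observe that $\Tria^-(P)$ depends only on $\thick(P)$. The \emph{Milnor colimit} of a sequence $M_0\ra M_1\ra\cdots$ is the cone of the endomorphism $1-\sigma$ of $\coprod M_j$, where $\sigma$ is given by the maps of the sequence.

\subsection{TTF triples}

A \emph{TTF triple} $(\cx,\cy,\cz)$ on a triangulated category consists of triangulated subcategories such that $(\cx,\cy)$ and $(\cy,\cz)$ are t-structures. It amounts to an equivalence class of recollements with outer terms $\cy$ and $\cx$ \cite[1.4.4]{BBD}. Each object has a functorial triangle
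\[\Gamma M\ra M\ra LM\ra\Gamma M[1],\qquad \Gamma M\in\cx,\quad LM\in\cy,\]
and we denote by $R$ the right adjoint to the inclusion of $\cy$. For a triple $(\cx',\cy',\cz')$ we write $\Gamma'$ and $L'$. A triple on $\cd$ \emph{restricts} to a triangulated subcategory $\cd'$ if its intersection with $\cd'$ is a TTF triple on $\cd'$. It is then a \emph{lifting} of that intersection.

For a TTF triple on $\cd$, the endofunctors $\Gamma$ and $L$ preserve coproducts. If $\cg$ is a set of compact generators of $\cd$, then $\cx=\Tria(\Gamma\cg)$ and $\cy=\Tria(L\cg)$, and the objects of $L\cg$ are compact in $\cy$. We use three further known facts.
\begin{enumerate}[(F1)]
\item If $\ct$ is a set of objects of $\cd$ and $\cy:=\Tria(\ct)^\bot$ is closed under coproducts, then $(\Tria(\ct),\cy,\cy^\bot)$ is a TTF triple. This follows from \cite[Theorem 7.2.1]{Kr3} and Brown representability. It applies whenever $\ct\subseteq\cd^c$.
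\item If $\cp\subseteq\cd^c$ and $\cx=\Tria(\cp)$, then $\cx^c=\cx\cap\cd^c=\thick(\cp)$, and $L$ induces a fully faithful functor $\cd^c/\cx^c\ra\cy$ \cite[Theorem 2.1]{Ne1}.
\item If $\cq$ is a set of objects of $\cd\ca$ which are compact in $\Tria(\cq)$, then there are a dg category $\cb$ and a triangle equivalence $\cd\cb\simeq\Tria(\cq)$ under which the representable modules correspond to the objects of $\cq$ \cite[Theorem 4.3]{Ke1}. For a single object, $\cb$ is its derived endomorphism algebra.
\end{enumerate}

\subsection{Approximations by compact objects}

The next two lemmas are standard (for the second, \cf \cite[section 2]{Ne1}). We prove them in the form in which they are used.

\begin{lemma}\label{l:approx}
Let $\cw\subseteq\cd^c$. Each object $M$ fits in a triangle $E\ra M\ra N\ra E[1]$ with $E\in\langle\cw\cup\cw[1]\rangle$ and $N\in\cw^\bot$.
\end{lemma}
\begin{proof}
Put $M_0=M$, and let $M_{j+1}$ be the cone of the canonical morphism $\coprod W\ra M_j$, the coproduct being indexed by all morphisms $W\ra M_j$ with $W\in\cw$. By compactness, the Milnor colimit $N$ of the $M_j$ lies in $\cw^\bot$. The octahedral axiom gives triangles $E_j\ra M\ra M_j\ra E_j[1]$ with $E_j\in\langle\cw\rangle$. The morphism $\coprod_jM\ra\coprod_jM_j$ commutes with $1-\sigma$. Hence the $3\times3$ lemma gives the required triangle, with $E$ the cone of an endomorphism of $\coprod E_j$.
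\end{proof}

In particular, for $\cp\subseteq\cd^c$ the subcategory $\Susp(\cp)$ is the aisle of a t-structure, whose truncation functors preserve coproducts.

\begin{lemma}\label{l:factor}
Let $\cp\subseteq\cd^c$ contain $0$ and be closed under extensions and $?[1]$. An object $M$ lies in $\Susp(\cp)$ if and only if every morphism from a compact object to $M$ factors through an object of $\cp$.
\end{lemma}
\begin{proof}
The class $\cu$ of objects with this factorization property contains $\cp$ and is closed under coproducts, summands and $?[1]$. Let $M'\ra M\ra M''\ra M'[1]$ be a triangle with $M',M''\in\cu$, and let $f:C\ra M$ have compact source. The composition $C\ra M''$ factors through some $C\ra P''$ with $P''\in\cp$. Complete the latter to a triangle $C_1\ra C\ra P''\ra C_1[1]$. Then $C_1\ra M$ factors through $M'$, hence through some $C_1\ra P'$ with $P'\in\cp$. So $f$ factors through the homotopy pushout of $C\leftarrow C_1\ra P'$, which is an extension of $P''$ by $P'$. Thus $M\in\cu$, and $\Susp(\cp)\subseteq\cu$.

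Conversely, for $M\in\cu$ take the triangle of Lemma \ref{l:approx} with $\cw=\cp$. Then $N\in\cu\cap\cp^\bot$, so $N$ receives no non-zero morphism from a compact object. Hence $N=0$.
\end{proof}

\subsection{Right bounded objects}

Given a set $\cg$ of compact generators of $\cd$, put
\[\cd^{\leq n}:=\Susp(\cg)[-n],\qquad \cd^{>n}:=(\cd^{\leq n})^\bot,\qquad \cd^-:=\Tria^-(\cg),\]
and use the customary notation for the truncation functors. Note that $\cd^c\subseteq\cd^-$, and that the choice $\cg=\cd^c$ gives $\cd^-=\cd$. A family of objects is \emph{right bounded} if it lies in a single $\cd^{\leq n}$.

For $\cd=\cd\ca$ we always let $\cg$ be the set of representable modules. Then $\cd^-$ is the right bounded derived category $\cd^-\ca$ of \cite{NS}, and the equivalence in (F3) restricts to $\cd^-\cb\simeq\Tria^-(\cq)$. We call $\ca$ \emph{non-positive} if it has no cohomology in positive degrees. In that case $\cd^{\leq n}$ consists of the modules without cohomology in degrees $>n$ \cite[Lemma 1]{NS}.

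\begin{lemma}[\cf {\cite[Lemma 2]{NS}}]\label{l:coprod}
Let $\ce\subseteq\cd$ be closed under coproducts. A family of objects of $\ce\cap\cd^-$ has a coproduct in $\ce\cap\cd^-$ if and only if it is right bounded, and then this is its coproduct in $\cd$.
\end{lemma}
\begin{proof}
Each member of a family is a retract of its coproduct, and $\cd^{\leq n}$ is closed under retracts and coproducts.
\end{proof}

\section{Lifting of arbitrary TTF triples}\label{s:lift}

\subsection{A factorization criterion}

Let $\cd'$ be a triangulated subcategory of $\cd$ containing $\cd^c$, and let $H:\cd'\ra\Mod k$ be a homological functor. Consider the pairs $(C,x)$ with $C\in\cd^c$ and $x\in H(C)$, a morphism $(C,x)\ra(C',x')$ being a morphism $u:C\ra C'$ with $H(u)(x)=x'$. This category is cofiltered because $H$ is homological. As in \cite{Kr1}, the formula
\[\widetilde H(M):=\varinjlim_{(C,x)}\cd(C,M)\]
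therefore defines a coproduct-preserving homological functor on $\cd$. For $M\in\cd'$ there is a natural map $\theta_M:\widetilde H(M)\ra H(M)$, $g\mapsto H(g)(x)$. By Yoneda's lemma it is bijective for compact $M$. We write $?^\vee$ for the dual with respect to a fixed injective cogenerator of $\Mod k$.

\begin{lemma}\label{l:theta}
The map $\theta_M$ is bijective for all $M\in\cd'$ in each of these cases:
\begin{enumerate}[a)]
\item $\cd'=\cd^-$, and $H$ preserves coproducts of right bounded families.
\item $H^\vee$ is represented by an object $Z$ of $\cd'$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) The objects $M\in\cd^{\leq0}$ for which all the $\theta_{M[i]}$ are bijective form a class containing $\cg$ and closed under coproducts, extensions, summands and $?[1]$. So this class is $\cd^{\leq0}$.

b) By Brown representability, $\widetilde H^\vee\cong\cd(?,J)$ for some $J\in\cd$. Since $Z\in\cd'$, the transformation $\theta^\vee$ is induced by a morphism $u:Z\ra J$. The map $\cd(C,u)$ is bijective for every compact $C$. Hence $u$ is invertible, and so is $\theta$.
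\end{proof}

\begin{proposition}\label{p:crit}
For a TTF triple $(\cx',\cy',\cz')$ on $\cd'$, these conditions are equivalent:
\begin{enumerate}[1)]
\item It has a lifting to $\cd$.
\item For each $C\in\cd^c$, the maps $\theta_M$ attached to $H=\cd(C,\Gamma'?)$ are surjective.
\item Each morphism $C\ra X$ with $C\in\cd^c$ and $X\in\cx'$ is a composition $C\ra X_1\ra C_1\ra X$ with $X_1\in\cx'$ and $C_1\in\cd^c$.
\end{enumerate}
The lifting is then unique, and its middle term is $\Tria(\cy')$.
\end{proposition}
\begin{proof}
$1)\Rightarrow2)$ The functor $H$ is the restriction of $\cd(C,\Gamma?)$, to which Lemma \ref{l:theta} a) applies with $\cg=\cd^c$.

$2)\Rightarrow3)$ Regard $f:C\ra X$ as an element of $H(X)$. It equals $H(g)(x)$ for some $g:C_1\ra X$ with $C_1$ compact and some $x:C\ra\Gamma'C_1$. Thus $f$ is the composition $C\ra\Gamma'C_1\ra C_1\ra X$.

$3)\Rightarrow1)$ \emph{First step: construction of a triple on $\cd$.} Let $\gi$ be the set of morphisms of $\cd^c$ which factor through an object of $\cx'$. It is stable under shifts. Let $\ct$ be the set of Milnor colimits of sequences $C_0\ra C_1\ra\cdots$ of morphisms in $\gi$. Put $\cx:=\Tria(\ct)$ and $\cy:=\cx^\bot$. Iterating 3) shows:
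\begin{itemize}
\item[$(*)$] every morphism from a compact object to an object of $\cx'$ factors through an object of $\ct$.
\end{itemize}
We claim that $M\in\cy$ if and only if $\cd(\varphi,M)=0$ for all $\varphi\in\gi$. The condition is necessary because, by $(*)$, each $\varphi\in\gi$ factors through an object of $\ct$. If it holds, then for every sequence as above $1-\sigma$ induces the identity of $\prod_j\cd(C_j,M[i])$. Hence $\cd(T,M[i])=0$ for all $T\in\ct$ and $i\in\Z$, which proves the claim. It follows that $\cy$ contains $\cy'$ and is closed under coproducts. By (F1), $(\cx,\cy,\cz)$ is a TTF triple, where $\cz:=\cy^\bot$.

\emph{Second step: $\cx'\subseteq\cx$.} Let $X\in\cx'$ and $C\in\cd^c$. Apply Lemma \ref{l:theta} a), with $\cg=\cd^c$, to the functor $\cd(C,L?)$. It shows that each morphism $C\ra LX$ factors through $Lg$ for some $g:C_1\ra X$ with $C_1$ compact. By $(*)$ we have $Lg=0$. Therefore $LX=0$.

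\emph{Third step: the triple is a lifting.} Since $\cx'\subseteq\cx$ and $\cy'\subseteq\cy$, the functors $\Gamma$ and $L$ agree with $\Gamma'$ and $L'$ on $\cd'$. So $\cx\cap\cd'=\cx'$ and $\cy\cap\cd'=\cy'$. Moreover $L\cd^c\subseteq\cy'$, whence $\cy=\Tria(\cy')$ and $\cz\cap\cd'=\cy'^\bot\cap\cd'=\cz'$. The same argument gives $\cy=\Tria(\cy')$ for any lifting, which proves uniqueness.
\end{proof}

\subsection{Subcategories for which the criterion always holds}

For a compact object $C$, let $C^*$ be the object of $\cd$ representing $\cd(C,?)^\vee$.

\begin{theorem}\label{t:lift}
Every TTF triple on $\cd'$ has a unique lifting to $\cd$ in each of these cases:
\begin{enumerate}[a)]
\item $\cd'=\cd^-$ for some set $\cg$ of compact generators.
\item $\cd'$ contains $C$ and $C^*$ for every compact object $C$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition \ref{p:crit}, it suffices to check that Lemma \ref{l:theta} applies to $H=\cd(C,\Gamma'?)$.

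a) Let $M$ be the coproduct of a right bounded family $(M_i)$. The objects $\Gamma'M_i$ are summands of $\Gamma'M$, so they form a right bounded family, and the same goes for the $L'M_i$. Thus the triangle
\[\textstyle\coprod\Gamma'M_i\ra M\ra\coprod L'M_i\ra\coprod\Gamma'M_i[1]\]
lies in $\cd^-$. Its first term is left orthogonal to $\cy'$ and so lies in $\cx'$. Its third term is left orthogonal to $\cz'$ and so lies in $\cy'$. Hence $\coprod\Gamma'M_i\ra\Gamma'M$ is invertible, and $H$ preserves the coproduct.

b) Take the triangle $Y\ra C^*\ra Z\ra Y[1]$ with $Y\in\cy'$ and $Z\in\cz'$. For $M\in\cd'$ we have natural isomorphisms
\[H(M)^\vee\cong\cd(\Gamma'M,C^*)\cong\cd(\Gamma'M,Z)\cong\cd(M,Z).\qedhere\]
\end{proof}

\begin{example}
If $C$ is a bounded complex of finitely generated projective modules over an algebra $A$, then $C^*=\Hom_A(C,A)^\vee$. So case b) covers $\cd^b(\Mod A)$ and $\cd^+(\Mod A)$ for every algebra $A$.
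\end{example}

\section{Restriction to right bounded objects}\label{s:restr}

Assertion 1) below is \cite[Corollary 2]{NS}, and the argument for 3) goes back to \cite{Ko}.

\begin{proposition}\label{p:restr}
Let $(\cx,\cy,\cz)$ be a TTF triple on $\cd=\cd\ca$.
\begin{enumerate}[1)]
\item It restricts to $\cd^-$ if and only if $L\cg$ is right bounded and $R\cd^-\subseteq\cd^-$.
\item If $L\cg$ is right bounded, then $\cx\cap\cd^-=\Tria^-(\Gamma\cg)$ and $\cy\cap\cd^-=\Tria^-(L\cg)$.
\item If $\ca$ is non-positive, then $R\cd^-\subseteq\cd^-$ if and only if $\cd(L\cg,\cd^{\leq-d})=0$ for some $d$.
\end{enumerate}
\end{proposition}
\begin{proof}
The triple restricts exactly when $L$ and $R$ preserve $\cd^-$. If $L$ does, then $L\cg$ is right bounded, as it consists of summands of $L(\coprod_{G\in\cg}G)$. Moreover, $L\cg$ is right bounded if and only if $\Gamma\cg$ is. Now 1) and 2) follow from the inclusions $L\cd^{\leq0}\subseteq\Susp(L\cg)$ and $\Gamma\cd^{\leq0}\subseteq\Susp(\Gamma\cg)$.

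For 3), use $\cd(G,RM[i])\cong\cd(LG,M[i])$. If $d$ exists, then $R\cd^{\leq0}\subseteq\cd^{\leq d}$. Otherwise choose, for each $d\geq0$, objects $G_d\in\cg$ and $M_d\in\cd^{\leq0}$ with $\cd(LG_d,M_d[d])\neq0$. Then $R(\coprod M_d)$ has cohomology in every degree $d\geq0$.
\end{proof}

\section{The outer terms of a right bounded recollement}\label{s:rec}

\subsection{Heights}

For a thick subcategory $\cs$ of $\cd^c$ we put $\cs^{\leq m}:=\cs\cap\cd^{\leq m}$. The functors $\Gamma$, $L$ and $R$ attached to $\cs$ are those of the TTF triple with first term $\Tria(\cs)$.

\begin{definition}
We say that $\cs$ has \emph{height at most $m$} if every morphism from an object of $\cs$ to an object of $\cg$ factors through an object of $\cs^{\leq m}$. It has \emph{finite height} if this holds for some $m$.
\end{definition}

This condition involves only compact objects.

\begin{lemma}\label{l:height}
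The height of $\cs$ is at most $m$ if and only if $\Gamma\cg\subseteq\Susp(\cs^{\leq m})$.
\end{lemma}
\begin{proof}
We have $\cd(S,\Gamma G)\cong\cd(S,G)$, naturally in $S\in\cs$. Apply Lemma \ref{l:factor} inside $\Tria(\cs)$, whose compact objects are those of $\cs$ by (F2).
\end{proof}

\subsection{The case of dg categories}

\begin{theorem}\label{t:main}
Let $\ca$ be a dg category and $\cd=\cd\ca$. Restriction is a bijection from the TTF triples $(\cx,\cy,\cz)$ on $\cd\ca$ such that $L\cg$ is right bounded and $R\cd^-\subseteq\cd^-$, onto all the TTF triples $(\cx',\cy',\cz')$ on $\cd^-\ca$. For corresponding triples:
\begin{enumerate}[1)]
\item $\cy'\simeq\cd^-\cb$ for some dg category $\cb$, which is a dg algebra if $\ca$ is.
\item $\cx'\simeq\cd^-\cc$ for some dg category $\cc$ if and only if $\cx=\Tria(\cs)$ for a thick subcategory $\cs\subseteq\cd^c$ of finite height.
\item $\cx'\simeq\cd^-C$ for some dg algebra $C$ if and only if $\cx'=\Tria^-(P)$ for some $P\in\cd^c$. In this case $\cx=\Tria(P)$, and $P$ may be replaced by any compact generator of $\cx$.
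\end{enumerate}
In particular, the recollements of $\cd^-\ca$ by right bounded derived categories of dg categories correspond, up to equivalence, bijectively to the thick subcategories $\cs\subseteq\cd^c$ of finite height for which $R\cd^-\subseteq\cd^-$.
\end{theorem}
\begin{proof}
The first bijection follows from Theorem \ref{t:lift} a) and Proposition \ref{p:restr}. That proposition also gives $\cy'=\Tria^-(L\cg)$, so 1) follows from (F3).

\emph{First step: the `if' parts.} Suppose that $\cx=\Tria(\cs)$ with $\cs$ of height at most $m$. By Proposition \ref{p:restr} and Lemma \ref{l:height},
\[\Tria^-(\cs^{\leq m})\subseteq\cx'=\Tria^-(\Gamma\cg)\subseteq\Tria^-(\cs^{\leq m}).\]
So (F3) gives the `if' part of 2). It also gives that of 3).

\emph{Second step: an equivalence provides compact objects.} Let $F:\cd^-\cc\ra\cx'$ be a triangle equivalence, and let $\cp$ be the set of images of the representable modules. By Lemma \ref{l:coprod}, both $F$ and its quasi-inverse preserve right bounded families and their coproducts. Hence $\cp\subseteq\cd^{\leq n}$ for some $n$, and for $P\in\cp$ the functor $\cd(P,?)$ preserves coproducts of right bounded families of $\cx'$. For every $M\in\cd$ we have
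\[\cd(P,M)\cong\cd(P,\Gamma\tau^{\leq n}M).\]
The functor $\Gamma\tau^{\leq n}$ preserves coproducts and takes any family to a right bounded family of $\cx'$. So $P$ is compact in $\cd$.

\emph{Third step: the `only if' parts.} The objects of $\cd^{\leq0}\cc$ which $F$ takes into $\Susp(\cp)$ include the representable modules, and are closed under coproducts, extensions, summands and $?[1]$. They thus exhaust $\cd^{\leq0}\cc$, and $\cx'=\Tria^-(\cp)$. In particular $\coprod_{G\in\cg}\Gamma G\in\Susp(\cp)[-r]$ for some $r$. Therefore $\cx=\Tria(\cp)$, and $\thick(\cp)$ has height at most $n+r$ by Lemma \ref{l:height}. This proves 2). If $\cc$ has one object, then $\cp=\{P\}$. By (F2), every compact generator $P'$ of $\cx$ has $\thick(P')=\thick(P)$, and 3) follows.

Finally, $\cs$ is determined by $\Tria(\cs)$, and finite height makes $L\cg$ right bounded by Lemma \ref{l:height}. This gives the last bijection.
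\end{proof}

\begin{remark}
Let us compare with the sets $\cp$ and $\cq$ of \cite[Theorem 1]{NS}. A right bounded set $\cp$ of compact objects is `dually right bounded' when $\Gamma\cd^-\subseteq\Tria^-(\cp)$, and then $\thick(\cp)$ has finite height. One can always take $\cq=L\cg$, and this set is dually right bounded when $R\cd^-\subseteq\cd^-$. By Theorem \ref{t:main} nothing else has to be checked. In particular, both conditions of exhaustive generation disappear.
\end{remark}

\subsection{The case of non-positive dg algebras}\label{ss:nonpos}

In this subsection $A$ is a non-positive dg algebra, $\cd=\cd A$, and $(\cx,\cy,\cz)$ is a TTF triple such that $\cx$ is generated by compact objects of $\cd$ and
\[LA\in\cd^{\leq0}.\]
The heart of the canonical t-structure is $\Mod H^0A$, and we regard the modules $H^iM$ as objects of $\cd$. The heart is closed under products and coproducts in $\cd$, and $H^0$ commutes with both. For each compact $P$, d\'evissage provides an integer $w\geq0$ such that
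\begin{equation}\label{e:w}
\cd(P,\cd^{<-w})=0=\cd(P,\cd^{>w}).
\end{equation}
Statements like the following one are familiar for weight-exact localizations, \cf \cite{BSh}.

\begin{lemma}\label{l:cohom}
An object $M$ lies in $\cy$ if and only if all the $H^iM$ do.
\end{lemma}
\begin{proof}
Let $M\in\cy$. The morphism $\tau^{\leq i}M\ra M$ factors through $L\tau^{\leq i}M$. This object lies in $\cd^{\leq i}$, so $L\tau^{\leq i}M\ra M$ factors in turn through $\tau^{\leq i}M$. The resulting endomorphism of $\tau^{\leq i}M$ is compatible with the morphism to $M$, and is therefore the identity. So $\tau^{\leq i}M$ is a summand of an object of $\cy$ for every $i$, and $H^iM\in\cy$.

Conversely, suppose that all the $H^iM$ lie in $\cy$, and let $P\in\cx$ be compact. Then $M$ is an iterated extension of $\tau^{<-w}M$, finitely many objects of $\cy$, and $\tau^{>w}M$. By \eqref{e:w}, $\cd(P,M)=0$.
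\end{proof}

The key point is that, for a single compact generator, Lemma \ref{l:cohom} has a version involving only finitely many degrees. We prove it with a reduced product, in the manner of the compactness arguments of the model theory of modules \cite{Pr}.

\begin{lemma}\label{l:uniform}
Suppose that $\cx=\Tria(P)$ with $P$ compact. There is an integer $n\geq0$ such that, for every $M\in\cd$,
\[\cd(P,M[i])=0\ \text{ for all }|i|\leq n\quad\Longrightarrow\quad H^0M\in\cy.\]
\end{lemma}
\begin{proof}
Otherwise choose for each $n$ an object $M_n$ with $\cd(P,M_n[i])=0$ for $|i|\leq n$ and $N_n:=H^0M_n\notin\cy$. Let $M_\infty$ be the cone of the canonical morphism $\coprod M_n\ra\prod M_n$. For compact $C$, this morphism induces the inclusion
\[\textstyle\bigoplus_n\cd(C,M_n)\ra\prod_n\cd(C,M_n).\]
If $C$ is a shift of $P$, almost all the terms vanish and the inclusion is bijective. Hence $M_\infty\in\cy$, and $H^0M_\infty\in\cy$ by Lemma \ref{l:cohom}. Taking for $C$ the shifts of $A$, we get an exact sequence
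\[\textstyle0\ra\coprod N_n\ra\prod N_n\ra H^0M_\infty\ra0\]
in the heart, and so a triangle in $\cd$. It follows that
\[\textstyle\bigoplus_n\cd(P,N_n[i])\ra\prod_n\cd(P,N_n[i])\]
is bijective for every $i$. Thus, for each $i$, we have $\cd(P,N_n[i])=0$ for almost all $n$. For $|i|>w$ these groups vanish for all $n$, by \eqref{e:w}. So $N_n\in\cy$ for almost all $n$, a contradiction.
\end{proof}

\begin{definition}[Neeman]\label{d:wa}
A triangulated category $\cx$ with coproducts and a compact generator $P$ is \emph{weakly approximable} if there is an integer $a>0$ such that $\cx(P,\Susp(P)[a])=0$ and each $F\in\Susp(P)$ fits in a triangle $E\ra F\ra N\ra E[1]$ with $E\in\langle P\rangle^{[-a,a]}$ and $N\in\Susp(P)[1]$.
\end{definition}

This is equivalent to the original definition and does not depend on the choice of $P$ (see \cite{Ne2}, and also \cite[section 2]{SZZ}).

\begin{theorem}\label{t:wa}
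Let $A$ be a non-positive dg algebra, $P$ a compact object of $\cd=\cd A$ and $\cx=\Tria(P)$. Assume that $LA\in\cd^{\leq0}$. Then:
\begin{enumerate}[1)]
\item $\cx\cap\cd^-A=\Tria^-(P)$.
\item $\cx$ is weakly approximable.
\item The TTF triple restricts to $\cd^-A$ if and only if $\cd(LA,\cd^{\leq-d})=0$ for some $d$. It then makes $\cd^-A$ a recollement of $\cd^-B$ and $\cd^-C$, where $B$ and $C$ are the derived endomorphism algebras of $LA$ and $P$.
\end{enumerate}
\end{theorem}
\begin{proof}
After a shift we may assume that $P\in\cd^{\leq0}$. Take $w$ as in \eqref{e:w} and $n$ as in Lemma \ref{l:uniform}.

\emph{First step: let $-\infty\leq b\leq0$, and let $X\in\cx\cap\cd^{\leq0}$ satisfy $\cd(X,\cd^{<b})=0$. Then $X\in\langle P\rangle^{[b-n-1,n]}$.} Here we read $\cd^{<-\infty}$ as $0$. Lemma \ref{l:approx} gives a triangle $E\ra X\ra N\ra E[1]$ with
\[E\in\langle P\rangle^{[b-n-1,n]}\qquad\text{and}\qquad\cd(P,N[i])=0\ \text{ for }b-n\leq i\leq n.\]
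By Lemma \ref{l:uniform}, $H^jN\in\cy$ for $b\leq j\leq0$. Hence $\tau^{\geq b}\tau^{\leq0}N\in\cy$ by Lemma \ref{l:cohom}. Now $N$ is an iterated extension of $\tau^{<b}N$, $\tau^{\geq b}\tau^{\leq0}N$ and $\tau^{>0}N$, and $X$ is left orthogonal to all three. So $X\ra N$ vanishes, and $X$ is a summand of $E$.

\emph{Second step: assertions 1) and 3).} The first step with $b=-\infty$ gives
\begin{equation}\label{e:aisles}
\Susp(P)\subseteq\cx\cap\cd^{\leq0}\subseteq\Susp(P)[-n].
\end{equation}
This proves 1). Assertion 3) follows from 1), Proposition \ref{p:restr} and (F3).

\emph{Third step: assertion 2).} By \eqref{e:w}, $\cd(P,\Susp(P)[w+1])=0$. Let $F\in\Susp(P)$. Lemma \ref{l:approx} gives a triangle $E\ra F\ra N\ra E[1]$ in $\cx$ with
\[E\in\langle P\rangle^{[-2n-1,\infty]}\qquad\text{and}\qquad\cd(P,N[i])=0\ \text{ for }i\geq-2n.\]
By Lemmas \ref{l:uniform} and \ref{l:cohom}, $\tau^{\geq-n}N\in\cy$. Since $N\in\cx$, the morphism $N\ra\tau^{\geq-n}N$ is zero, and so $N\in\cd^{\leq-n-1}$. Then \eqref{e:aisles} gives $N\in\Susp(P)[1]$, and the triangle gives $E\in\cx\cap\cd^{\leq0}$. Moreover $\cd(E,\cd^{<-2n-1-w})=0$ by \eqref{e:w}. The first step yields $E\in\langle P\rangle^{[-3n-w-2,n]}$. So Definition \ref{d:wa} is satisfied with $a=3n+w+2$.
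\end{proof}

\subsection{The case of homological epimorphisms of algebras}

Let $f:A\ra B$ be a homological epimorphism of ordinary algebras \cite{GL}, that is, a morphism for which the restriction functor $\cd B\ra\cd A$ is fully faithful. It defines a TTF triple on $\cd=\cd A$ with
\[\cy=\cd B,\qquad L=\,?\lten_AB,\qquad\cx=\{M\mid M\lten_AB=0\}.\]
By Proposition \ref{p:restr}, this triple restricts to $\cd^-A$ if and only if $B_A$ has finite projective dimension. Since $LA=B$, subsection \ref{ss:nonpos} applies whenever $\cx$ is generated by perfect complexes.

\begin{definition}
We call $f$ \emph{finitely presented} if $B$ is obtained from $A$ by adjoining finitely many non-commuting generators and finitely many relations. A subring of $B$ is \emph{rationally closed} if, whenever a matrix over it is invertible over $B$, it contains the entries of the inverse. We call $f$ \emph{rationally of finite type} if there is a finite subset of $B$ which, together with $f(A)$, lies in no proper rationally closed subring.
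\end{definition}

Surjections, finitely generated extensions and localizations at arbitrary sets of matrices are rationally of finite type. The second step of the next proof is an algebraic analogue of the attachment of cells in Quillen's plus construction.

\begin{proposition}\label{p:height}
If $f$ is rationally of finite type and $\cx=\Tria(\cs)$ for a thick subcategory $\cs\subseteq\cd^c$, then $\cs$ has finite height.
\end{proposition}
\begin{proof}
By (F2), the functor $?\lten_AB:\cd^c/\cs\ra\cd B$ is fully faithful. In particular, $B$ is the endomorphism algebra of $A$ in $\cd^c/\cs$.

\emph{First step: a common bound for denominators.} For $h\geq0$, let $\Sigma_h$ be the class of morphisms of $\cd^c$ with cone in $\cs^{\leq h}$. Call \emph{$h$-fraction} a morphism of $\cd^c/\cs$ of the form $s^{-1}u$ with $s\in\Sigma_h$. The class $\Sigma_h$ is closed under composition and homotopy pushouts. Hence sums and compositions of $h$-fractions are $h$-fractions. So the $h$-fractions $A\ra A$ form a subring $B_h$ of $B$ containing $f(A)$, and a matrix $A^p\ra A^q$ is an $h$-fraction if and only if its entries lie in $B_h$.

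Suppose that such a matrix $s^{-1}u$ is invertible, where $u:A^p\ra N$ and $s:A^q\ra N$. Since $s\in\Sigma_h$, we have $N\in\cd^{\leq h}$. So the cone of $u$ lies in $\cs^{\leq h}$, and $u^{-1}s$ is an $h$-fraction. Thus $B_h$ is rationally closed. As $B$ is the increasing union of the $B_h$, the hypothesis gives $B=B_h$ for some $h$. Passing to summands, every morphism of $\cd^c/\cs$ between finitely generated projective modules is then an $h$-fraction.

\emph{Second step: the height is at most $h+1$.} Let $P\in\cs$ be a bounded complex of finitely generated projective modules, and let $g:P\ra A$ be a chain map. The complex $P\otimes_AB$ is split exact. So its module $Z^1$ of $1$-cocycles satisfies
\[Z^1\oplus(F'\otimes_AB)\cong F\otimes_AB,\qquad F'=\bigoplus_{j\geq0}P^{-2j-1},\quad F=\bigoplus_{j\geq0}P^{-2j}.\]
After adding to $P$ the contractible complex $F'\ra F'$ in degrees $0$ and $1$, we may assume that $Z^1\cong F\otimes_AB$. Choose a retraction $\rho:P^1\otimes_AB\ra Z^1\cong F\otimes_AB$. By the first step $\rho=s^{-1}u$, with $u:P^1\ra N$, $s:F\ra N$ and $N\in\cd^c\cap\cd^{\leq h}$.

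Let $\pi:P\ra T$ be the projection onto the complex $T=(\cdots\ra P^{-1}\ra P^0\ra0)$. The differential of $P$ induces $\delta:T\ra P^1$, where $P^1$ is placed in degree $0$, and $\delta\pi$ is null-homotopic. The composition $\rho\circ(\delta\otimes_AB)$ is a quasi-isomorphism. Hence in the triangle
\[P'\ra T\xrightarrow{u\delta}N\ra P'[1]\]
we have $P'\in\cs^{\leq h+1}$. Since $u\delta\pi=0$, the morphism $\pi$ factors through $P'$. As $g$ factors through $\pi$, we are done.
\end{proof}

\begin{theorem}\label{t:epi}
Let $f:A\ra B$ be a homological epimorphism of algebras with $B_A$ of finite projective dimension, so that $\cd^-A$ is a recollement of $\cd^-B$ and $\cx'=\cx\cap\cd^-A$.
\begin{enumerate}[1)]
\item These conditions are equivalent:
\begin{enumerate}
\item[1.1)] $\cx'\simeq\cd^-C$ for some dg algebra $C$.
\item[1.2)] $\cx$ is generated by one perfect complex $P$.
\item[1.3)] $\cx$ is generated by perfect complexes, and $f$ is finitely presented.
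\end{enumerate}
When they hold, $C$ can be taken to be the derived endomorphism algebra of any $P$ as in 1.2), and then $\cd C$ is weakly approximable.
\item If $f$ is rationally of finite type, then $\cx'\simeq\cd^-\cc$ for some dg category $\cc$ if and only if $\cx$ is generated by perfect complexes.
\end{enumerate}
\end{theorem}
\begin{proof}
Assertion 2) follows from Theorem \ref{t:main} and Proposition \ref{p:height}. The implication $1.1)\Rightarrow1.2)$ is part of Theorem \ref{t:main}. Its converse and the final statement of 1) follow from Theorem \ref{t:wa}.

$1.2)\Rightarrow1.3)$ Write $B$ as a filtered colimit of algebras $B_\alpha$ finitely presented over $A$, and take $P$ to be a bounded complex of finitely generated projective modules. A contracting homotopy of $P\otimes_AB$ involves finitely many elements and equations, so $P\otimes_AB_\alpha$ is contractible for some $\alpha$. Then $\Hom_A(P,B_\alpha)$ is acyclic, that is, $B_\alpha\in\cy$. So the right action of $A$ on $B_\alpha$ extends to $B$. Left multiplications in $B_\alpha$ are $A$-linear, hence $B$-linear. Therefore $b\mapsto1\cdot b$ is an algebra morphism $B\ra B_\alpha$ under $A$. Its composition with $B_\alpha\ra B$ is the identity, because $f$ is an epimorphism. Being a retract of $B_\alpha$, the algebra $B$ is finitely presented over $A$.

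$1.3)\Rightarrow1.2)$ Let $\cs=\cx\cap\cd^c$. For $P\in\cs$, let $B_P$ be the endomorphism algebra of $A$ in $\cd^c/\thick(P)$. The subcategories $\thick(P)$ form a directed family with union $\cs$, so $B=\varinjlim B_P$ by (F2). Finite presentation provides an algebra morphism $B\ra B_P$ under $A$, for some $P$. Let $M\in\Tria(P)^\bot$. The functor $\cd(?,M[i])$ on $\cd^c$ factors through $\cd^c/\thick(P)$. So the action of $A$ on $H^iM=\cd(A,M[i])$ extends to $B_P$, and hence to $B$. By Lemma \ref{l:cohom}, $M\in\cy$. Thus $\Tria(P)^\bot=\cy$ and $\cx=\Tria(P)$.
\end{proof}

\begin{remark}
We do not know whether the finiteness hypothesis in assertion 2) can be dropped. For dg categories, compact generation alone is not enough (subsection \ref{ss:val}).
\end{remark}

\section{More than a compact generator}\label{s:counter}

\subsection{The question}

In K\"onig's theorem, as corrected in \cite[Theorem 2]{NS}, the perfect complex $P$ is exceptional and the equivalence $\cy\simeq\cd B$ is arbitrary. In Theorem \ref{t:epi}, the complex $P$ is arbitrary and the equivalence takes $LA$ to $B$. The two restrictions cannot be removed at the same time.

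\begin{theorem}\label{t:counter}
Over any field $k$ there are an ordinary algebra $A$ and a perfect complex $P$ such that the TTF triple with $\cx=\Tria(P)$ has the following properties:
\begin{enumerate}[1)]
\item $\cy\simeq\cd B$, where $B$ is the algebra of upper triangular $2\times2$ matrices over $k$, and the cohomology of $LA$ lies in degrees $0$ and $1$.
\item The triple restricts to $\cd^-A$, with $\cy'\simeq\cd^-B$ and $\cx'\simeq\cd^-\cc$ for some dg category $\cc$.
\item There is no dg algebra $C$ with $\cx'\simeq\cd^-C$.
\item $\cx$ is not weakly approximable.
\end{enumerate}
\end{theorem}

Derived categories of algebras are approximable. So (weak) approximability, which glues by \cite{BNP,La}, does not pass from the middle term and the quotient to the kernel, even if the kernel has a compact generator. The proof occupies the next two subsections.

\subsection{Some finite-dimensional algebras}

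For $r\geq1$, let $\Lambda_r$ be the algebra whose modules are the diagrams of vector spaces
\[M_{2r}\ra M_{2r-1}\ra\cdots\ra M_0\]
in which the compositions $M_{2j+2}\ra M_{2j+1}\ra M_{2j}$ vanish for $0\leq j<r$. Let $E_i$ be the projective module representing $M\mapsto M_i$, and let $K_j$ be the complex $E_{2j}\ra E_{2j+1}\ra E_{2j+2}$ in degrees $-2,-1,0$. Put
\[F_r:=E_{2r}\oplus\bigoplus_{0\leq j<r}(E_{2j+1}\oplus K_j).\]

\begin{lemma}\label{l:fd}
We have $\Lambda_r\in\thick(F_r)$. There is a complex $N$ of $\Lambda_r$-modules with $H^0N\neq0$ and $(\cd\Lambda_r)(F_r,N[i])=0$ for all $i\neq r$.
\end{lemma}
\begin{proof}
Descending induction on $j$ shows that $E_{2j}\in\thick(F_r)$, which gives the first assertion. For the second, put $N_{2j}=k[-j]$, and let $N_{2j+1}$ be the acyclic complex $k\ra k$ in degrees $j$ and $j+1$. Take as structure maps those of the exact sequences of complexes
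\[0\ra N_{2j+2}\ra N_{2j+1}\ra N_{2j}\ra0.\]
Then $\Hom(E_{2j+1},N)$ and $\Hom(K_j,N)$ are acyclic, while $\Hom(E_{2r},N)=k[-r]$ and $N_0=k$.
\end{proof}

Put $\Lambda:=\Lambda_1$, and let $K$ be the complex $E_0\ra E_1\ra E_2$ of $\Lambda$-modules. The projective $\Lambda$-module $Q:=E_1\oplus E_2$ is right orthogonal to all shifts of $K$, and $\End_\Lambda(Q)\cong B$. There is a triangle
\begin{equation}\label{e:tri}
K[-2]\ra\Lambda\ra Q\oplus(E_1\ra E_2)\ra K[-1],
\end{equation}
where $E_1\ra E_2$ sits in degrees $0$ and $1$. Hence $\Tria(K)^\bot=\Tria(Q)\simeq\cd B$ in $\cd\Lambda$.

Let $A_r$ be the endomorphism algebra of the projective generator $F_r^{-2}\oplus F_r^{-1}\oplus F_r^0$ of $\Mod\Lambda_r$. The three projections and the two differentials of $F_r$ define an algebra morphism $\varphi_r:\Lambda\ra A_r$. The Morita equivalence between $\Lambda_r$ and $A_r$ takes $F_r$ to $K\otimes_\Lambda A_r$.

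\subsection{A counterexample for algebras}

\begin{proof}[Proof of Theorem \ref{t:counter}]
Let $A$ be the subalgebra of $\Lambda\times\prod_{r\geq1}A_r$ formed by the sequences $(\lambda,a_1,a_2,\dots)$ with $a_r=\varphi_r(\lambda)$ for almost all $r$. Each $A_r$ is a direct factor of $A$. The ideal $I:=\bigoplus_rA_r$ is idempotent and projective, and $A/I=\Lambda$. The $\varphi_r$ define a section $\Lambda\ra A$ of the projection, and we put
\[P:=K\otimes_\Lambda A.\]

\emph{First step: assertion 1).} The complex $K\otimes_\Lambda A_r$ is a summand of $P$. So $A_r\in\thick(P)$ by Lemma \ref{l:fd}, and $I\in\cx$. Since $I\lten_AA/I=0$, the projection $A\ra\Lambda$ is a homological epimorphism, and it identifies $\cd\Lambda$ with $\Tria(I)^\bot$. As $P\otimes_A\Lambda=K$, the category $\cy$ is the right orthogonal of $\Tria(K)$ in $\cd\Lambda$. Thus $\cy=\Tria(Q)\simeq\cd B$, and $LA=L\Lambda$ is the third term of \eqref{e:tri}.

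\emph{Second step: assertion 2).} The $A$-module $Q$ is a summand of $A/I$, so it has projective dimension at most $1$. By Proposition \ref{p:restr}, the triple restricts and $\cy'=\Tria^-(LA)=\Tria^-(Q)\simeq\cd^-B$. Put $\cs=\thick(P)$. Both $I$ and $PI=\bigoplus_rK\otimes_\Lambda A_r$ lie in $\Susp(\cs^{\leq0})$, and hence so does $K=P/PI$. By \eqref{e:tri}, $\Gamma A$ is an extension of $\Gamma\Lambda=K[-2]$ by $I$. So $\cs$ has height at most $2$ by Lemma \ref{l:height}, and Theorem \ref{t:main} applies.

\emph{Third step: assertion 3).} Transport the complex $N$ of Lemma \ref{l:fd} to $\cd A_r\subseteq\cd A$. It is right orthogonal to $\Susp(P)[-m]$ for $m<r$, but it receives a non-zero morphism from $A_r$. So $A_r\notin\Susp(P)[-m]$ for $m<r$. Every $A_r$ is a summand of $I$, whence
\[I\in\cx'\qquad\text{and}\qquad I\notin\Tria^-(P).\]
Now use assertion 3) of Theorem \ref{t:main}.

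\emph{Fourth step: assertion 4).} Suppose that Definition \ref{d:wa} holds for $P$ and an integer $a$. Let $I_j\ra I$ be the truncation of $I$ with respect to the aisle $\Susp(P)[-j]$. There is a triangle $E\ra I_j\ra N\ra E[1]$ with $E\in\langle P\rangle^{[j-a,j+a]}$ and $N\in\Susp(P)[1-j]$. It shows that $E\in\Susp(P)[-j]$, so that $\cd(E,I_j)\cong\cd(E,I)$. This group vanishes for $j>a+2$, because $\cd(P,I[i])=0$ for $i>2$. For such $j$, the object $I_j$ is thus a summand of $N$, and $I_{j-1}\ra I_j$ is invertible. Hence the cone of $I_{a+2}\ra I$ is right orthogonal to all shifts of $P$. It lies in $\cx$, so it is zero. This gives $I\in\Tria^-(P)$, contradicting the third step.
\end{proof}

\subsection{A counterexample for dg categories}\label{ss:val}

We finally show that neither requirement in assertion 2) of Theorem \ref{t:main} is automatic. Let $V$ be a valuation domain with value group $\Z[1/2]$. Its maximal ideal $\gm$ is the union of a strictly increasing chain of non-zero principal ideals $t_iV$, $i\geq0$.

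Compact generation can fail, by the well-known mechanism of \cite{Ke2} (see also \cite{BS}). The ideal $\gm$ is flat, idempotent and of projective dimension $1$. So $V\ra V/\gm$ is a homological epimorphism whose triple restricts to $\cd^-V$. By Nakayama's lemma, its first term contains no non-zero perfect complex.

\begin{proposition}
There are a dg category $\ca$ and a thick subcategory $\cs\subseteq(\cd\ca)^c$, not of finite height, whose TTF triple restricts to $\cd^-\ca$. Consequently $\Tria(\cs)\cap\cd^-\ca$ is not the right bounded derived category of any dg category.
\end{proposition}
\begin{proof}
\emph{First step: a triple over an algebra.} Let
\[\Omega=\begin{bmatrix}V&V\\ \gm&V\end{bmatrix},\]
with projective modules $U=[V\ V]$ and $W=[\gm\ V]$. Consider the TTF triple on $\cd\Omega$ with first term $\Tria(U)$. The module $J=[\gm\ \gm]$ equals both $\bigcup t_iU$ and $\bigcup t_iW$. So it is a Milnor colimit of copies of $U$, and also of copies of $W$. Put $S=W/J$. Since $\Hom_\Omega(U,S)=0$, we have $L\Omega=LW=S$. Moreover $S$ lies in $\Susp(W)$ and has projective dimension at most $2$.

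For $n\geq0$ let $\cu_n:=\Susp(\{W,U[n]\})$. Then $L\cu_n\subseteq\Susp(S)\subseteq\cu_n$. If $M\in\cu_n$, then $H^iRM\cong(\cd\Omega)(S,M[i])$ vanishes for $i>2$. Hence
\[RM\cong LRM\in\Susp(S)[-2]\subseteq\cu_n[-2].\]

\emph{Second step: the dg category.} Let $\ca_n$ be the dg category formed by the two complexes $W$ and $U[n]$, and let $\ca$ be the disjoint union of the $\ca_n$. Then $\cd\ca\simeq\prod_n\cd\Omega$, and $\cd^{\leq0}\ca$ corresponds to $\prod_n\cu_n$. Let $\cs$ be the thick subcategory generated by the copies of $U$ in the various factors. Its triple is the product of the triples of the first step. The bounds found there do not depend on $n$, so this triple restricts to $\cd^-\ca$.

\emph{Third step: the height is infinite.} Suppose that it is at most $m$, and take $n>m$. Projecting to the $n$th factor, we see that the non-zero morphism $t_0:U\ra W$ factors through some $X\in\thick(U)\cap\cu_n[-m]$. Since $\End_\Omega(U)=V$ is local, we may take $X$ to be a bounded complex of finite sums of copies of $U$ whose differentials have entries in $\gm$. Let $S':=U/W$. This module is annihilated by $\gm$, so
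\[(\cd\Omega)(X,S'[-j])\cong\Hom_\Omega(X^j,S').\]
As $\Hom_\Omega(W,S')=0$, the object $S'[-j]$ is right orthogonal to $\cu_n[-m]$ for $j>m-n$. Hence $X^j=0$ for these $j$, and in particular $X^0=0$. Therefore $(\cd\Omega)(U,X)=0$, a contradiction.

The last assertion follows from Theorem \ref{t:main}.
\end{proof}

\end{document}
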